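\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ZN}{\mathds{Z}/N\mathds{Z}}
\newcommand{\Zp}{\mathds{Z}/p\mathds{Z}}
\newcommand{\ii}{\mathrm{i}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vect}{Vec}

\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}
\newtheorem{rmk}{Remark}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{examp}{Example}

\title[Rescaling half-braidings and modular isotopes]{Rescaling half-braidings shows that zesting produces modular isotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
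We give a short proof of the theorem of Delaney, Kim, and Plavnik that the Mignard-Schauenburg modular isotopes are ribbon zestings of one another. The equivalence multiplies each half-braiding by a root of unity, and checking it takes two scalar computations. No modular data, link invariants, or classification results are needed, and the argument applies to the Drinfeld center of any cyclically graded spherical fusion category.
\end{abstract}

\maketitle

\section{Introduction}

The $S$- and $T$-matrices of a modular fusion category do not determine it. Mignard and Schauenburg found the first counterexamples among the twisted Drinfeld doubles $\ZZ(\Vect_G^{\omega^u})$, where $G$ is the nonabelian group of order $pq$ for odd primes $p \mid q-1$ and $u\in\Zp$ \cite{MS}. These $p$ categories are pairwise inequivalent but have only three sets of modular data between them. Following \cite{DKP}, we refer to inequivalent categories that share their modular data as {\it modular isotopes}.

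Other link invariants can tell the examples apart. Together with the twists, the Whitehead link does so in the smallest case \cite{BDGRTW} and the Borromean rings do so in general \cite{KMS}. Delaney, Kim, and Plavnik then showed that the whole family is connected by the zesting construction of \cite{DGPRZ}. Our purpose is to give a direct proof of their main result \cite[Theorem 2]{DKP}.

\medskip
\noindent\textbf{Theorem \ref{thm:isotopes}.}
For all $u,v$, the category $\ZZ(\Vect_G^{\omega^v})$ is ribbon equivalent to a cyclic Tannakian zesting of $\ZZ(\Vect_G^{\omega^u})$ along its universal $\Zp$-grading.
\medskip

The proof in \cite{DKP}, which is the only earlier one we know, identifies the zested categories by elimination. It computes their modular data, uses the classification of fusion categories of dimension $pq$ to see that they belong to the Mignard-Schauenburg family, and separates them using \cite{KMS} and a factorization theorem for link invariants. Products and inverses of zesting data then give the passage from $u=0$ to arbitrary $u$. We replace all of these steps by writing down the equivalence.

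\medskip
\noindent\textbf{Theorem \ref{thm:center}.}
Twisting the associator of a $\ZN$-graded spherical fusion category by a standard $3$-cocycle of $\ZN$ changes its Drinfeld center by a cyclic Tannakian zesting. The equivalence rescales half-braidings and is the identity on underlying objects and morphisms.
\medskip

The rescaling itself is not new. The same roots of unity turn linear characters into projective ones in the computations of modular data in \cite{CGR,MS,DKP}. For cyclic gradings, Bhowmick, Ghosh, Rakshit, and Yamashita showed using tube algebras that the twisted and untwisted centers are equivalent as linear categories \cite{BGRY}. Alqady rescales half-braidings to obtain a braided equivalence when the twist comes from an {\it abelian} $3$-cocycle \cite{Alq}. In that case the fusion rules do not change, and for a grading group of odd order the twist is cohomologically trivial, so the Mignard-Schauenburg categories are not covered. Finally, for the category $\Vect_{\ZN}$ itself the change of fusion rules is classical \cite{CGR,MN}, and the fact that it is a zesting is contained in \cite{CFP}. What we add is the observation that, for any cyclic grading, the failure of the rescaling to preserve tensor products is exactly the zesting $2$-cocycle.

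Section \ref{sec:preliminaries} fixes conventions for centers and zesting. Section \ref{sec:center} proves Theorem \ref{thm:center}. Section \ref{sec:isotopes} deduces Theorem \ref{thm:isotopes}, reads off how the link invariants change, and closes with a short discussion.

\section{Preliminaries}
\label{sec:preliminaries}

We work over $\mathds{C}$ and refer to \cite{EGNO} for the basic notions. Formulas in graded categories are stated for homogeneous objects and extended additively. Degrees $i,j,k\in\ZN$ are represented by integers in $\{0,\dots,N-1\}$, and arguments of functions on $\ZN$ are read modulo $N$. Put
\begin{align}
\label{eq:omega}
\xi=e^{2\pi\ii/N},\qquad
\kappa(i,j)=\begin{cases}0 & i+j<N\\ 1 & i+j\ge N,\end{cases}\qquad
\omega(i,j,k)=\xi^{k\kappa(i,j)}.
\end{align}
Thus $\kappa$ is the carrying $2$-cocycle and $\omega$ is the standard generator of $H^3(\ZN,\mathds{C}^\times)$.

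\subsection{Drinfeld centers of graded fusion categories}
\label{sec:centers}

Let $\FF$ be a spherical fusion category with associator $\alpha_{X,Y,Z}:(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$. We suppress unit constraints. An object of $\ZZ(\FF)$ is an object $X\in\FF$ with a {\it half-braiding}, that is, a natural isomorphism $\sigma_V:X\otimes V\to V\otimes X$ such that\footnote{Taking half-braidings in the other direction reverses the braiding of the center. For the Mignard-Schauenburg categories this only replaces the label $u$ by $-u$.}
\begin{align}
\label{eq:halfbraiding}
\alpha_{V,W,X}\,\sigma_{V\otimes W}\,\alpha_{X,V,W}=(\id_V\otimes\sigma_W)\,\alpha_{V,X,W}\,(\sigma_V\otimes\id_W).
\end{align}
In particular $\sigma_{\mathds{1}}=\id_X$. Morphisms are the morphisms of $\FF$ that intertwine half-braidings. The product $(X,\sigma)\otimes(Y,\tau)$ is $X\otimes Y$ with the half-braiding
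\begin{align}
\label{eq:product}
\alpha_{V,X,Y}\,(\sigma_V\otimes\id_Y)\,\alpha_{X,V,Y}^{-1}\,(\id_X\otimes\tau_V)\,\alpha_{X,Y,V}.
\end{align}
The associator is that of $\FF$ and the braiding is $c_{X,Y}=\sigma_Y$. The category $\ZZ(\FF)$ is modular \cite{Mu}. Its traces are computed in $\FF$, and the twist of a simple object of dimension $d_X$ is
\begin{align}
\label{eq:twist}
\theta_X=\Tr(c_{X,X})/d_X.
\end{align}

Suppose now that $\FF=\bigoplus_i\FF_i$ is faithfully graded by $\ZN$. Since the group is abelian, a half-braiding on $X$ restricts to each homogeneous component of $X$. Hence $\ZZ(\FF)$ is graded by the degree of the underlying object.

Let $g\in\ZZ(\FF)_0$ be the object $\mathds{1}$ with the half-braiding $\xi^k\id_V$ for $V\in\FF_k$. By Equation \eqref{eq:product}, tensoring $(X,\sigma)$ with $g^a$ leaves $X$ unchanged and multiplies $\sigma_V$ by $\xi^{ak}$. For $Z\in\ZZ(\FF)_k$ we have, as morphisms of $\FF$,
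\begin{align}
\label{eq:gbraiding}
c_{Z,g^a}=\id_Z,\qquad c_{g^a,Z}=\xi^{ak}\id_Z.
\end{align}
The $N$ powers of $g$ have trivial associators and braidings among themselves, so they span a Tannakian subcategory $\Rep(\ZN)$.

For a normalized $3$-cocycle $\nu$ on $\ZN$, let $\FF^\nu$ denote $\FF$ with its associator on $\FF_i\times\FF_j\times\FF_k$ multiplied by $\nu(i,j,k)$. It is the diagonally graded subcategory of $\FF\boxtimes\Vect_{\ZN}^\nu$, so it inherits a spherical structure with the same dimensions as $\FF$. By semisimplicity $\FF$ and $\FF^\nu$ then have the same traces.

\subsection{The ribbon zesting construction}
\label{sec:zesting}

Let $\CC$ be a ribbon fusion category graded by an abelian group. Ribbon zesting data $(\lambda,\nu,t,f)$ consist of invertible objects $\lambda(i,j)\in\CC_0$, isomorphisms
\[
\nu(i,j,k):\lambda(i,j)\otimes\lambda(i+j,k)\to\lambda(j,k)\otimes\lambda(i,j+k),\qquad t(i,j):\lambda(i,j)\to\lambda(j,i),
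\]
and nonzero scalars $f(i)$. The zested category $\CC^{\lambda,\nu,t,f}$ has the objects and morphisms of $\CC$. For $X,Y,Z$ of degrees $i,j,k$, and with the associators of $\CC$ suppressed, its structure is
\begin{align}
\label{eq:zested}
\begin{split}
X\overset{\lambda}{\otimes}Y&=X\otimes Y\otimes\lambda(i,j),\\
\alpha^{\lambda,\nu}_{X,Y,Z}&=\big(\id_{X\otimes Y\otimes Z}\otimes\,\nu(i,j,k)\big)\circ\big(\id_{X\otimes Y}\otimes\, c_{Z,\lambda(i,j)}^{-1}\otimes\id_{\lambda(i+j,k)}\big),\\
c^{\lambda,t}_{X,Y}&=c_{X,Y}\otimes t(i,j),\\
\theta^f_X&=f(i)\,\theta_X.
\end{split}
\end{align}
The zesting conditions of \cite{DGPRZ} express that these formulas define a ribbon category. Our conventions for zesting are those of \cite[Sections 2.3 and 4.1]{DKP}.

\begin{defn}[{\cite[Propositions 6.3 and 6.4]{DGPRZ}}]
\label{def:cyclic}
Let $\CC$ be $\ZN$-graded, and let $g$ generate a Tannakian subcategory $\Rep(\ZN)\subset\CC_0$ and have double braiding $\xi^k$ with $\CC_k$. Let $a,b\in\ZN$ and $s\in\mathds{C}^\times$ satisfy $a=2b$ and $s^N=\xi^{-b}$. The {\it cyclic Tannakian zesting} with parameters $(a,b,s)$ is given by
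\[
\lambda(i,j)=g^{a\kappa(i,j)},\qquad \nu(i,j,k)=\omega(i,j,k)^b,\qquad t(i,j)=s^{-ij},\qquad f(i)=s^{-i^2}.
\]
\end{defn}

Here $\nu$ and $t$ are scalars, since the source and target of each are the same power of $g$. They satisfy
\begin{align}
\label{eq:key}
\nu(i,j,k)=\nu(j,i,k),\qquad t(i,j)=t(j,i),\qquad t(i,k)\,t(j,k)=\nu(i,j,k)\,t(i+j,k).
\end{align}
The first two identities are clear. For the third, the sum of $i$ and $j$ in $\ZN$ is represented by $i+j-N\kappa(i,j)$, and $s^{-Nk\kappa(i,j)}=\xi^{bk\kappa(i,j)}$.

\section{Twisting the associator zests the center}
\label{sec:center}

By Equation \eqref{eq:gbraiding}, Definition \ref{def:cyclic} applies to $\ZZ(\FF)$ and the object $g$ of Section \ref{sec:centers}.

\begin{thm}
\label{thm:center}
Let $\FF$ be a spherical fusion category faithfully graded by $\ZN$, and let $(\lambda,\nu,t,f)$ be the cyclic Tannakian zesting of $\ZZ(\FF)$ with parameters $(2b,b,s)$, so that $\nu=\omega^b$. Put
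\[
\Phi(X,\sigma)=(X,\sigma'),\qquad \sigma'_V=t(i,k)\,\sigma_V\quad\text{for }X\in\FF_i,\ V\in\FF_k,
\]
and let $\Phi$ be the identity on morphisms. Then $\Phi$, with the identity as its tensor structure, is a ribbon equivalence
\[
\ZZ(\FF)^{\lambda,\nu,t,f}\longrightarrow\ZZ(\FF^{\nu}).
\]
\end{thm}

\begin{proof}
We compute in $\FF$ and suppress its associators, so that each associator of $\FF^\nu$ appears as a value of $\nu$.

\smallskip
(1) {\it Half-braidings.} Let $X,V,W$ have degrees $i,j,k$. Equation \eqref{eq:halfbraiding} for $\sigma'$ in $\FF^\nu$ reads
\[
\nu(j,k,i)\,\nu(i,j,k)\,t(i,j+k)\cdot\sigma_{V\otimes W}
=\nu(j,i,k)\,t(i,j)\,t(i,k)\cdot(\id_V\otimes\sigma_W)(\sigma_V\otimes\id_W).
\]
The two scalars are equal by Equation \eqref{eq:key}. So $\sigma'$ is a half-braiding in $\FF^\nu$ exactly when $\sigma$ is one in $\FF$. Morphisms preserve degrees, so the condition of intertwining half-braidings is unaffected by the rescaling. Thus $\Phi$ is an isomorphism of linear categories. It fixes the unit because $t(0,k)=1$.

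\smallskip
(2) {\it Tensor products.} Let $X,Y\in\ZZ(\FF)$ have degrees $i,j$, let $V\in\FF_k$, and write $\rho$ for the half-braiding of $X\otimes Y$ in $\ZZ(\FF)$. By Equations \eqref{eq:product} and \eqref{eq:key}, the half-braiding of $\Phi X\otimes\Phi Y$ at $V$ is
\[
\frac{\nu(k,i,j)\,\nu(i,j,k)}{\nu(i,k,j)}\;t(i,k)\,t(j,k)\cdot\rho_V=\nu(i,j,k)^2\,t(i+j,k)\cdot\rho_V.
\]
This is also the half-braiding of $\Phi(X\otimes Y\otimes\lambda(i,j))$. Indeed, tensoring with $\lambda(i,j)=g^{2b\kappa(i,j)}$ multiplies $\rho_V$ by $\xi^{2bk\kappa(i,j)}=\nu(i,j,k)^2$, and $\Phi$ multiplies it by $t(i+j,k)$. Both objects lie over $X\otimes Y\in\FF$, so $\Phi X\otimes\Phi Y=\Phi(X\overset{\lambda}{\otimes}Y)$.

\smallskip
(3) {\it Associators, braidings, and twists.} We read these off from Equation \eqref{eq:zested}. Since $c_{Z,\lambda(i,j)}$ is the identity by Equation \eqref{eq:gbraiding}, the zested associator is the scalar $\nu(i,j,k)$, which is the associator of $\ZZ(\FF^\nu)$. The zested braiding is $t(i,j)\sigma_Y=\sigma'_Y=c_{\Phi X,\Phi Y}$. Finally, $\FF$ and $\FF^\nu$ have the same traces, so for simple $X$ Equation \eqref{eq:twist} gives $\theta_{\Phi X}=t(i,i)\theta_X=f(i)\theta_X$.
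\end{proof}

\begin{rmk}
The proof does not use that the data of Definition \ref{def:cyclic} satisfy the zesting conditions. It confirms this for $\ZZ(\FF)$, because it identifies the formulas \eqref{eq:zested} with the structure of a known ribbon category.
\end{rmk}

\section{The Mignard-Schauenburg categories are zestings of one another}
\label{sec:isotopes}

\subsection{Specializing to groups of order $pq$}

Let $p,q$ be odd primes with $p\mid q-1$ and let $G=\mathds{Z}_q\rtimes\mathds{Z}_p$ be nonabelian. The center of $G$ is trivial and its abelianization is the quotient map $\pi:G\to\Zp$. Take $N=p$ in Equation \eqref{eq:omega} and write $\omega$ also for its pullback along $\pi$. The Mignard-Schauenburg categories \cite{MS} are
\[
\CC^{(u)}=\ZZ(\Vect_G^{\omega^u}),\qquad u=0,1,\dots,p-1,
\]
where $\Vect_G^{\omega^u}$ has the spherical structure in which each simple object $\delta_x$, $x\in G$, has dimension $1$. The map $\pi$ grades $\Vect_G^{\omega^u}$, and hence $\CC^{(u)}$, by $\Zp$.

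\begin{thm}[{\cite[Theorem 2]{DKP}}]
\label{thm:isotopes}
This grading is the universal grading of $\CC^{(u)}$. For all $u$ and $v$, the category $\CC^{(v)}$ is ribbon equivalent to the cyclic Tannakian zesting of $\CC^{(u)}$ with parameters
\[
a=2(v-u),\qquad b=v-u,\qquad s=e^{-2\pi\ii(v-u)/p^2}.
\]
In particular, any two Mignard-Schauenburg modular isotopes are related by such a zesting.
\end{thm}

\begin{proof}
The equivalence is Theorem \ref{thm:center} for $\FF=\Vect_G^{\omega^u}$, since $\FF^{\omega^{v-u}}=\Vect_G^{\omega^v}$.

It remains to identify the grading. An invertible object of $\CC^{(u)}$ lies over some $\delta_x$, and its half-braiding forces $x$ to be central, so $x=e$. By Equation \eqref{eq:halfbraiding}, a half-braiding on $\delta_e$ is a linear character of $G$. So there are exactly $p$ invertible objects, the powers of $g$. The universal grading group of a modular category is dual to its group of invertible objects \cite[Theorem 6.3]{GN}, so here it has order $p$. Our grading is nontrivial, since otherwise $g$ would be transparent by Equation \eqref{eq:gbraiding}. As $p$ is prime it is faithful. It is therefore a quotient of the universal grading with a group of the same order, and the two coincide.
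\end{proof}

\begin{examp}
For $p=5$ and $q=11$ there are two pairs of isotopes, $\{\CC^{(1)},\CC^{(4)}\}$ and $\{\CC^{(2)},\CC^{(3)}\}$ \cite{MS}. The parameters $(1,3,e^{-6\pi\ii/25})$ take $\CC^{(1)}$ to $\CC^{(4)}$, and the parameters $(2,1,e^{-2\pi\ii/25})$ take $\CC^{(2)}$ to $\CC^{(3)}$.
\end{examp}

\subsection{Reshetikhin-Turaev invariants of framed links}

Zesting multiplies the invariant of a colored link by a scalar \cite[Theorem 1]{DKP}, and a local formula for this scalar is given in \cite{DM}. In \cite{DKP} the factorization is an ingredient in the proof of Theorem \ref{thm:isotopes}. For the zestings considered here it is instead a consequence of Theorem \ref{thm:center}. We count the crossing that represents $c$ as positive.

\begin{prop}
\label{prop:links}
In the setting of Theorem \ref{thm:center}, let $L$ be a framed oriented link whose components are colored by simple objects $X_1,\dots,X_r\in\ZZ(\FF)$ of degrees $i_1,\dots,i_r$. Let $(\ell_{mn})$ be its linking matrix, with the framings on the diagonal. Then the invariants of $L$ in $\ZZ(\FF^\nu)$ and $\ZZ(\FF)$ satisfy
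\[
L_{\Phi X_1,\dots,\Phi X_r}=s^{-\sum_{m,n}\ell_{mn}i_mi_n}\,L_{X_1,\dots,X_r}.
\]
\end{prop}

\begin{proof}
Increasing the $m$th framing by one multiplies both sides by $s^{-i_m^2}\theta_{X_m}$. So we may assume that $L$ is a blackboard-framed braid closure, whose invariant is the trace of the braid. Bracket all tensor products to the right. Consider a crossing of strands $X,Y$ of degrees $i,j$, and let $R$, of degree $k$, be the product of the strands to their right. The crossing acts by $\alpha_{Y,X,R}\,(c^{\pm1}\otimes\id_R)\,\alpha_{X,Y,R}^{-1}$. In $\ZZ(\FF^\nu)$ it therefore acquires the factor
\[
\nu(j,i,k)\,t(i,j)^{\pm1}\,\nu(i,j,k)^{-1}=s^{\mp ij}.
\]
The signed number of crossings is $2\ell_{mn}$ between distinct components $m$ and $n$, and $\ell_{mm}$ within component $m$. Since traces agree, the formula follows.
\end{proof}

In particular, a link with zero linking matrix, such as the $0$-framed Borromean rings, has the same invariants in all $p$ Mignard-Schauenburg categories when colors are matched by $\Phi$.

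\subsection{Discussion}

Step (2) in the proof of Theorem \ref{thm:center} accounts for the relation $a=2b$ among the zesting parameters. One factor of $\nu$ comes from the associators in Equation \eqref{eq:product}, and the other from the failure of $t$ to be a bicharacter.

Question 1 of \cite{DKP} asks which associative zestings of a fusion category induce braided zestings of the center. The categories $\FF^\nu$ are the associative zestings of $\FF$ with trivial $2$-cocycle, and every $3$-cocycle of $\ZN$ is cohomologous to a power of $\omega$. So for spherical $\FF$ and a cyclic grading, Theorem \ref{thm:center} shows that all of these do. Cyclicity cannot simply be dropped: as Galindo observed \cite[Example 6]{DKP}, a twisted double of a noncyclic abelian group need not be pointed, while every zesting of the untwisted double is. Our argument does not address zestings that change the tensor product of $\FF$.

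\begin{quest}
For a cyclic grading, which associative zestings of $\FF$ with nontrivial $2$-cocycle induce braided zestings of $\ZZ(\FF)$?
\end{quest}

\end{document}
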